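\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\des}{des}

\begin{document}
\title[Lecture hall order polytopes]{Gamma-positivity and triangulations of lecture hall order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two conjectures of Br\"and\'en and Leander on lecture hall $P$-partitions. We show that the $(P,s)$-Eulerian polynomial of a sign-ranked poset with $s=\rho+1$ is $\gamma$-positive, and express its $\gamma$-coefficients in terms of valleys of colored linear extensions. The same method shows that every Gorenstein lecture hall order polytope, and every Gorenstein alcoved polytope, has a $\gamma$-positive $h^*$-polynomial. We also construct flag, regular and unimodular triangulations for a class of lecture hall order polytopes which contains those of naturally labeled ranked posets with $s=\rho+1$.
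\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Given positive integers $s_1,\ldots,s_n$, the integer solutions of $0\leq \lambda_1/s_1\leq\cdots\leq\lambda_n/s_n$ are known as $s$-\emph{lecture hall partitions}. The case $s_i=i$ goes back to Bousquet-M\'elou and Eriksson \cite{BME}. Br\"and\'en and Leander \cite{BL} replaced the chain of inequalities by a labeled poset $P$, and attached to the pair $(P,s)$ a polytope $O(P,s)$ and an Eulerian polynomial $A_{(P,s)}(t)$. For $P$ sign-ranked with nonnegative rank function $\rho$, and $s=\rho+1$, they proved that $A_{(P,s)}(t)$ is palindromic \cite[Theorem 4.2]{BL}. They conjectured that it is in fact $\gamma$-positive \cite[Conjecture 5.3]{BL}. They also conjectured that if $P$ is moreover naturally labeled, then $O(P,s)$, or a related polytope with the same Ehrhart polynomial, has a regular unimodular triangulation \cite[Conjecture 5.4]{BL}.

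The model for the first conjecture is Br\"and\'en's theorem on sign-graded posets \cite{sign}, where $s\equiv1$. A proof for $\rho\in\{0,1\}$ is indicated in \cite{BL}. Further cases follow from real-rootedness, which is known for chains \cite{SV}, for ordinal sums of anti-chains with $s$ constant on each summand \cite{BL}, and for rooted forests \cite{JM}. Gustafsson and Solus \cite{GS} obtained partial results on unimodality. For natural labelings unimodality follows by combining the integer decomposition property, proved by Br\"and\'en and Solus \cite{BS}, with \cite{APPS}. Work on unimodular triangulations has concentrated on chains, see \cite{BS,CJP,HPPS,HOT}.

Here we prove both conjectures, each in a stronger form. In Section \ref{gener} we derive a generating function identity for a lattice which has been shifted by half a lattice vector. In Section \ref{SR} we use it to give a positive formula for the $\gamma$-coefficients of a class of pairs $(P,s)$ containing both the sign-ranked and the sign-graded case (Theorem \ref{main}). It follows that for naturally labeled $P$ and \emph{arbitrary} $s$, the polynomial $A_{(P,s)}(t)$ is $\gamma$-positive whenever it is palindromic. In Section \ref{tri} we prove that the polytope $O(P,s)$ of the second conjecture itself has a regular unimodular triangulation, which is also flag (Theorem \ref{triang}). In Section \ref{appl} we prove the Ehrhart version of Gal's conjecture \cite[Conjecture 3.28]{FH} for alcoved polytopes, and the unimodality of $A_{(P,s)}(t)$ for $s=\rho+k$.

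\section{Lecture hall $P$-partitions and Gorenstein pairs}
We follow the terminology of \cite{BL}. A \emph{labeled poset} $P$ is a partial order $\preceq$ on $[p]=\{1,\ldots,p\}$. Let $\EE(P)$ be its set of covering relations $(x,y)$, where $x\prec y$. Put $\epsilon(x,y)=1$ if $x<y$, and $\epsilon(x,y)=-1$ if $x>y$. The labeling is \emph{natural} if $\epsilon\equiv1$. Given $s:[p]\to\ZZ_+$ and $f\in\RR^p$, we write
$$
\bar f(x)=f(x)/s(x).
$$
Then $f$ is a $(P,s)$-\emph{partition} if $\bar f(x)\leq\bar f(y)$ for all $(x,y)\in\EE(P)$, with strict inequality when $\epsilon(x,y)=-1$. The $(P,s)$-partitions with $0\leq\bar f\leq1$ form the \emph{lecture hall order polytope} $O(P,s)$. For $n\in\ZZ$, let $\NN_{\leq n}(P,s)$ be the set of integer $(P,s)$-partitions with $0\leq \bar f\leq n$. The $(P,s)$-\emph{Eulerian polynomial} is given by
$$
\sum_{n\geq0}|\NN_{\leq n}(P,s)|\,t^n=\frac{A_{(P,s)}(t)}{(1-t)^{p+1}}.
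$$
For natural labelings, $O(P,s)$ is a lattice polytope with $h^*$-polynomial $A_{(P,s)}(t)$.

A \emph{coloring} is a map $r:[p]\to\NN$ with $r(x)<s(x)$ for all $x$. Let $\LL(P)\subseteq\sym_p$ be the set of linear extensions of $P$, and let $\LL(P,s)$ be the set of pairs $\tau=(\pi,r)$ with $\pi\in\LL(P)$ and $r$ a coloring.

The poset $P$ is \emph{sign-ranked} if there is a \emph{rank function} $\rho:[p]\to\ZZ$ which vanishes on the minimal elements and satisfies $\rho(y)=\rho(x)+\epsilon(x,y)$ for all $(x,y)\in\EE(P)$. It is \emph{sign-graded} if in addition $\rho$ is constant on the maximal elements. For natural labelings these words mean ranked and graded.

A polynomial $g(t)$ is \emph{palindromic} if $t^dg(1/t)=g(t)$ for some $d$. It is $\gamma$-\emph{positive} with \emph{center} $d/2$ if
$$
g(t)=\sum_{0\leq j\leq d/2}\gamma_j\,t^j(1+t)^{d-2j},\qquad \gamma_j\geq0 .
$$
In that case its coefficients are symmetric and unimodal.

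We call the pair $(P,s)$ \emph{sign-Gorenstein} of \emph{index} $m\in\ZZ$ if there is a map $c:[p]\to\ZZ$ such that
\begin{itemize}
\item[(G1)] $c(x)=1$ for each minimal $x$,
\item[(G2)] $s(x)c(y)-s(y)c(x)=\epsilon(x,y)\gcd(s(x),s(y))$ for each $(x,y)\in\EE(P)$,
\item[(G3)] $m\,s(x)-c(x)=1$ for each maximal $x$.
\end{itemize}
For naturally labeled chains such conditions appear in \cite{BBKSZ,KO}. They are motivated by the following well known property of lattice polytopes with palindromic $h^*$-polynomial, that is, of \emph{Gorenstein} polytopes. A \emph{facet form} of a full-dimensional lattice polytope $Q\subset\RR^p$ is a primitive integral linear form which is nonnegative on the cone over $Q\times\{1\}$ and vanishes on a facet of that cone.

\begin{lemma}\label{gor}
If $Q\subset\RR^p$ is a $p$-dimensional lattice polytope whose $h^*$-polynomial is palindromic of degree $p+1-m$, then there is $c\in\ZZ^p$ such that $\ell(c,m)=1$ for each facet form $\ell$.
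\end{lemma}
\begin{proof}
Let $K$ be the cone. By Ehrhart--Macdonald reciprocity, its interior lattice points are enumerated according to height by $t^mh^*(t)/(1-t)^{p+1}$. Hence there is an interior lattice point $z=(c,m)$, and by counting, $z+(K\cap\ZZ^{p+1})$ is the set of all interior lattice points. Each facet form $\ell$ takes the value $1$ on this set: add to a lattice point with $\ell=1$ a large multiple of a lattice point in the relative interior of the facet. Thus $\ell(z)=1$.
\end{proof}

\section{The main generating function}\label{gener}
In this section there is no poset. Fix $s:[p]\to\ZZ_+$, $c:[p]\to\ZZ$ and $m\in\ZZ$, and let $\eta\in\{0,1\}$ be the remainder of $m$ modulo $2$. Put $L=2s(1)\cdots s(p)$ and fix $0<\delta<1/(2pL)$. For $x\in[p]$ let
$$
M_x=\frac{\ZZ+c(x)/2}{s(x)}\subseteq\frac1L\ZZ,\qquad
\widetilde M_x=\{b\pm x\delta : b\in M_x\},
$$
and let $M=M_1\times\cdots\times M_p$ and $\widetilde M=\widetilde M_1\times\cdots\times\widetilde M_p$. Thus each point of $M$ is replaced by $2^p$ nearby points. By the choice of $\delta$,
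\begin{equation}\label{generic}
u(x)\notin\tfrac1L\ZZ\quad\mbox{and}\quad u(x)-u(y)\notin\tfrac1L\ZZ,\qquad\mbox{for all } u\in\widetilde M \mbox{ and } x\neq y.
\end{equation}

\begin{lemma}\label{perturb}
Consider a system of inequalities, each comparing some $u(x)$ or some $u(x)-u(y)$ with a constant in $\frac1L\ZZ$. If no point of $M$ gives equality in any of them, then the number of solutions in $\widetilde M$ is $2^p$ times the number of solutions in $M$.
\end{lemma}
\begin{proof}
At a point of $M$ the two sides of each inequality differ by at least $1/L$, while the perturbation changes their difference by less than $1/L$.
\end{proof}

For $0\leq r<s(x)$, exactly one of $r/(2s(x))$ and $(r+1)/(2s(x))$ belongs to $M_x$. Hence the elements of $\widetilde M_x$ in $(0,1/2)$ are the $s(x)$ numbers
$$
w(x,r)=\begin{cases}
r/(2s(x))+x\delta, &\mbox{ if } r\equiv c(x) \pmod 2,\\
(r+1)/(2s(x))-x\delta, &\mbox{ otherwise.}
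\end{cases}
$$
The set $\widetilde M_x$ is invariant under integer translations and under negation. Its elements in $(0,1)$ are therefore the numbers $w(x,r)$ and $1-w(x,r)$.

Let $a\in[0,1)\cap\frac1L\ZZ$. Except in Theorem \ref{shifted} we only need $a=0$. To $\pi\in\sym_p$ and a coloring $r$ we associate the sequence
$$
w_0=\min(a,1-a),\qquad w_i=w(\pi_i,r(\pi_i))\ \ (i\in[p]),\qquad w_{p+1}=\eta/2 .
$$
By \eqref{generic}, consecutive terms are distinct. An index $i\in[p]$ is a \emph{valley} of $\tau=(\pi,r)$ if $w_{i-1}>w_i<w_{i+1}$, and a \emph{peak} if $w_{i-1}<w_i>w_{i+1}$. Denote their numbers by $\val(\tau)$ and $\pk(\tau)$. Let $e(\tau)=1$ if $a>1/2$ and $w_0<w_1$, and let $e(\tau)=0$ otherwise. Finally let
$$
F_\pi^{a}(t)=\sum_N\big|\{u\in\widetilde M: a<u(\pi_1)<\cdots<u(\pi_p)<N\}\big|\,t^N,
$$
where $N$ runs over the positive elements of $\ZZ+m/2$.

\begin{theorem}\label{maingen}
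For each $\pi\in\sym_p$,
$$
F_\pi^{a}(t)=\frac{t^{1-\eta/2}}{(1-t)^{p+1}}\sum_{\tau=(\pi,r)}t^{e(\tau)}\,2^{\pk(\tau)}(2t)^{\val(\tau)}(1+t)^{p-\pk(\tau)-\val(\tau)},
$$
where the sum is over all colorings $r$.
\end{theorem}
\begin{proof}
Write $u(\pi_i)=q_i+\theta_i$ with $q_i\in\ZZ$ and $0<\theta_i<1$. Put $q_0=0$, $\theta_0=a$ and $\theta_{p+1}=1-\eta/2$, and write $N=q_{p+1}+\theta_{p+1}$. Consecutive $\theta_i$ are distinct by \eqref{generic}. Call $i\in\{0,\ldots,p\}$ a descent if $\theta_i>\theta_{i+1}$. The inequalities defining $F^a_\pi$ say that $q_0\leq q_1\leq\cdots\leq q_{p+1}$, with $q_i<q_{i+1}$ at the descents. Summing over $q$ we get
$$
F_\pi^{a}(t)=\frac{t^{1-\eta/2}}{(1-t)^{p+1}}\sum_\theta t^{\des(\theta)} .
$$
Choosing $\theta$ amounts to choosing a coloring $r$, and then $\theta_i\in\{w_i,1-w_i\}$ for each $i\in[p]$. Note that $\theta_i\in\{w_i,1-w_i\}$ also for $i=0$ and $i=p+1$.

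Fix $r$. If $w_i<w_{i+1}$, then $\theta_{i+1}$ lies strictly between $w_i$ and $1-w_i$, so $i$ is a descent if and only if $\theta_i>1/2$. Similarly, if $w_i>w_{i+1}$, then $i$ is a descent if and only if $\theta_{i+1}<1/2$. Thus each comparison is decided by the term with the smaller $w$ alone, and the sum over the $2^p$ choices factors.

A valley decides two comparisons, and either choice makes exactly one of them a descent. It contributes $2t$. A peak decides no comparison and contributes $2$. Any other $i\in[p]$ decides one comparison and contributes $1+t$. The fixed term $\theta_0$ produces a descent exactly when $e(\tau)=1$, and $\theta_{p+1}\geq1/2$ produces none.
\end{proof}

\begin{corollary}\label{zero}
If $a=0$, then for each $\pi\in\sym_p$,
$$
2^{-p}F^0_\pi(t)=\frac{t^{1-\eta/2}}{(1-t)^{p+1}}\sum_{\tau=(\pi,r)}t^{\val(\tau)}\left(\frac{1+t}2\right)^{p-1+\eta-2\val(\tau)}.
$$
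\end{corollary}
\begin{proof}
The sequence $w_0,\ldots,w_{p+1}$ starts by going up. It ends by going down if $\eta=0$ and by going up if $\eta=1$. Hence $\pk(\tau)=\val(\tau)+1-\eta$.
\end{proof}

\begin{remark}
The first half of the proof of Theorem \ref{maingen} is the usual $P$-partition argument, as in \cite[Ch.~3.15]{EC1} and \cite[Section 3]{BL}. The summation over reflections in the second half is the computation behind the peak formulas for enriched $P$-partitions of Stembridge \cite{Ste} and Petersen \cite{Pet}. Ohsugi and Tsuchiya \cite{OT} applied those formulas to the $h^*$-polynomials of enriched chain polytopes. The polytopes considered here need not have any reflection symmetry. It is the shifted lattice that supplies it.
\end{remark}

\section{Sign-ranked posets and $\gamma$-positivity}\label{SR}
In this section valleys are taken with respect to $a=0$ and the data $c,m$ of (G1)--(G3).

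\begin{theorem}\label{main}
If $(P,s)$ is sign-Gorenstein of index $m$ and $d=p+1-m$, then
$$
A_{(P,s)}(t)=\sum_{0\leq j\leq d/2}\gamma_j\,t^j(1+t)^{d-2j},
$$
where
$$
\gamma_j=2^{2j-d}\,\big|\{\tau\in\LL(P,s):\val(\tau)=j+\lceil m/2\rceil-1\}\big| .
$$
In particular $A_{(P,s)}(t)$ is $\gamma$-positive.
\end{theorem}
\begin{proof}
The formula $u(x)=(f(x)+c(x)/2)/s(x)$ defines a bijection $f\mapsto u$ from $\ZZ^p$ to $M$. Let $n\in\ZZ$ and $N=n+m/2$. By (G1)--(G3),
\begin{align*}
s(x)u(x)&=f(x)+\tfrac12, &&x\mbox{ minimal},\\
\frac{s(x)s(y)}{g}\big(u(y)-u(x)\big)&=\frac{s(x)f(y)-s(y)f(x)}{g}+\frac{\epsilon(x,y)}2, &&(x,y)\in\EE(P),\\
s(x)\big(N-u(x)\big)&=n\,s(x)-f(x)+\tfrac12, &&x\mbox{ maximal},
\end{align*}
where $g=\gcd(s(x),s(y))$. Each right hand side is an integer plus $\pm\frac12$, and so never vanishes. Moreover all of them are positive if and only if $f\in\NN_{\leq n}(P,s)$. By Lemma \ref{perturb}, $2^p|\NN_{\leq n}(P,s)|$ is therefore the number of $u\in\widetilde M$ which are strictly order preserving on $P$ and take their values in $(0,N)$.

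The coordinates of such a point are distinct by \eqref{generic}, so they are sorted by a unique $\pi\in\LL(P)$. Conversely, each $u\in\widetilde M$ with $0<u(\pi_1)<\cdots<u(\pi_p)<N$ for some $\pi\in\LL(P)$ is such a point. Both counts vanish if $n<0$ or $N\leq0$, and hence
$$
\frac{t^{m/2}A_{(P,s)}(t)}{(1-t)^{p+1}}=2^{-p}\sum_{\pi\in\LL(P)}F^0_\pi(t).
$$
Since $(m+\eta)/2=\lceil m/2\rceil$, Corollary \ref{zero} gives
$$
A_{(P,s)}(t)=\sum_{\tau\in\LL(P,s)}t^{\val(\tau)+1-\lceil m/2\rceil}\left(\frac{1+t}2\right)^{p-1+\eta-2\val(\tau)} .
$$
If $j=\val(\tau)+1-\lceil m/2\rceil$, then the second exponent equals $d-2j$. It is nonnegative, being the number of indices in $[p]$ which are neither peaks nor valleys. No term has $j<0$, because the left hand side is a polynomial and there is no cancellation.
\end{proof}

We may now settle \cite[Conjecture 5.3]{BL}.

\begin{corollary}\label{conj}
If $P$ is sign-ranked with nonnegative rank function $\rho$ and $s=\rho+1$, then $A_{(P,s)}(t)$ is $\gamma$-positive with center $(p-1)/2$. Explicitly,
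$$
\gamma_j=2^{2j+1-p}\,\big|\{\tau\in\LL(P,s):\val(\tau)=j\}\big|,
$$
where valleys are taken with respect to $c=2s-1$ and $m=2$.
\end{corollary}
\begin{proof}
Condition (G3) is clear, and (G1) holds since $s(x)=1$ for minimal $x$. If $(x,y)\in\EE(P)$, then $s(x)c(y)-s(y)c(x)=s(y)-s(x)=\epsilon(x,y)$, and $s(x)$ and $s(y)$ are coprime. This is (G2).
\end{proof}

For example, let $P$ have the relations $1\prec2$ and $1\prec3$, so that $s=(1,2,2)$. Then $w(1,0)=1/2-\delta$ and $w(x,r)=1/4\mp x\delta$ for $x=2,3$. Four of the eight elements of $\LL(P,s)$ have a valley, and $A_{(P,s)}(t)=(1+t)^2+4t$.

\begin{corollary}\label{iff}
If $P$ is naturally labeled and $s:[p]\to\ZZ_+$ is arbitrary, then the following are equivalent.
\begin{enumerate}
\item $A_{(P,s)}(t)$ is palindromic.
\item $(P,s)$ is sign-Gorenstein.
\item $A_{(P,s)}(t)$ is $\gamma$-positive.
\end{enumerate}
\end{corollary}
\begin{proof}
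The facets of an order polytope correspond to the minimal elements, the covering relations and the maximal elements \cite{Two}. Hence the facet forms of $O(P,s)$ are, respectively,
$$
f(x),\qquad \frac{s(x)f(y)-s(y)f(x)}{\gcd(s(x),s(y))},\qquad n\,s(x)-f(x).
$$
Thus (1) implies (2) by Lemma \ref{gor}. Theorem \ref{main} shows that (2) implies (3), and (3) clearly implies (1).
\end{proof}

\begin{remark}
If $P$ is sign-graded, with $\rho=\rho_0$ on the maximal elements, and $s\equiv1$, then (G1)--(G3) hold with $c=\rho+1$ and $m=\rho_0+2$. Theorem \ref{main} therefore contains Br\"and\'en's theorem \cite[Theorem 4.2]{sign}. For a related peak interpretation in that case, see \cite{actions}.
\end{remark}

\section{Triangulations}\label{tri}
A triangulation is \emph{flag} if each set of pairwise adjacent vertices spans a simplex of it. Taking $s=\rho+1$ in the next theorem proves \cite[Conjecture 5.4]{BL}.

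\begin{theorem}\label{triang}
Let $P$ be naturally labeled, and suppose that each $(x,y)\in\EE(P)$ satisfies
$$
s(y)-s(x)\in\{0,1\}\quad\mbox{ or }\quad \min(s(x),s(y))=1 .
$$
Then $O(P,s)$ has a flag, regular and unimodular triangulation.
\end{theorem}

The proof is by induction over $J=\max s$. We split each element of weight $J$ into two elements of weights $J-1$ and $1$, and realize the polytope as the projection of the lower boundary of a larger one.

It is convenient to work with directed graphs. Let $V$ be a finite set and $s:V\to\ZZ_+$. For an acyclic digraph $G$ on $V$, let
$$
O(G,s)=\{f\in\RR^V: 0\leq\bar f\leq1,\mbox{ and }\bar f(x)\leq\bar f(y)\mbox{ for each arc }(x,y)\}.
$$
This is a rescaled order polytope, and so a full-dimensional lattice polytope. Two distinct elements $x,y$ are \emph{linked} if $s(x)=s(y)$ or $\min(s(x),s(y))=1$. In that case the hyperplane $\bar f(x)=\bar f(y)$ is a \emph{wall}. A triangulation \emph{respects the walls} if no simplex has points strictly on both sides of a wall. We say that $G$ is \emph{admissible} if it is acyclic and, for each arc $(x,y)$, either $x$ and $y$ are linked or $s(y)=s(x)+1$. An admissible $G$ is \emph{complete} if any two linked elements are joined by an arc. Let $B(s)=\{f\in\ZZ^V:0\leq f\leq s\}$.

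Theorem \ref{triang} follows by applying the next proposition to the Hasse diagram of $P$.

\begin{proposition}\label{univ}
For each $s:V\to\ZZ_+$ there is a height function $\omega_s:B(s)\to\RR$ which, for every admissible $G$, induces a flag unimodular triangulation of $O(G,s)$ respecting the walls.
\end{proposition}

We use the following standard fact \cite[Lemma 2.3.16]{DRS}. If $\omega$ and $\omega'$ are height functions on a finite point configuration and $\zeta>0$ is small enough, then the regular subdivision induced by $\omega+\zeta\omega'$ is obtained from the one induced by $\omega$ by subdividing each cell according to $\omega'$. Since there are finitely many digraphs on $V$, one $\zeta$ will serve for all of them.

\begin{lemma}\label{complete}
Suppose $\omega:B(s)\to\RR$ induces a flag unimodular triangulation of $O(G,s)$ for every complete $G$. Then Proposition \ref{univ} holds for $s$.
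\end{lemma}
\begin{proof}
Let $G$ be admissible, and let $\kappa(f)=\sum|\bar f(x)-\bar f(y)|$, summed over all linked pairs. The walls cut $O(G,s)$ into full-dimensional pieces, each of the form $O(H,s)$ with $H\supseteq G$ complete. These pieces are lattice polytopes, and they are the maximal domains of linearity of the convex function $\kappa$. Hence they are the maximal cells of the subdivision induced by $\kappa$, with all their lattice points lifted to the lower hull. For small $\zeta>0$, the function $\omega_s=\kappa+\zeta\omega$ thus induces a unimodular triangulation which respects the walls and is flag on each piece.

Consider a set $C$ of pairwise adjacent vertices. No edge crosses a wall, so $C$ lies weakly on one side of each wall. In particular, a wall containing the barycenter of $C$ contains $C$. Hence any piece containing the barycenter contains $C$ and the edges between its points, and so $C$ spans a simplex.
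\end{proof}

Suppose $J\geq2$, and let $Y=\{y\in V:s(y)=J\}$. Form $\hat V$ from $V$ by replacing each $y\in Y$ by two elements $y^-$ and $y^+$. Put $\hat s(y^-)=J-1$, $\hat s(y^+)=1$, and $\hat s=s$ on $V\setminus Y$. For $g\in\RR^{\hat V}$ we write $\bar g=g/\hat s$. Given an admissible $G$, let $\hat G$ have the following arcs, where $y,y'\in Y$ and $x,z\in V\setminus Y$:
\begin{itemize}
\item $(y^-,y^+)$ for each $y$,
\item $(y^-,y'^-)$ and $(y^+,y'^+)$ for each arc $(y,y')$ of $G$,
\item $(x,y^-)$ for each arc $(x,y)$ of $G$; here $s(x)\in\{1,J-1\}$,
\item $(y^+,z)$ for each arc $(y,z)$ of $G$; here $s(z)=1$,
\item the arcs $(x,z)$ of $G$.
\end{itemize}
A cycle in $\hat G$ would give a cycle in $G$, and each new arc joins linked elements. Hence $\hat G$ is admissible. Write $O=O(G,s)$ and $\hat O=O(\hat G,\hat s)$. Define $\varphi:\RR^{\hat V}\to\RR^V$, $\lambda:B(s)\to B(\hat s)$ and $\beta:\RR^{\hat V}\to\RR$ by
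\begin{gather*}
\varphi(g)(y)=g(y^-)+g(y^+),\qquad \beta(g)=\sum_{y\in Y}g(y^-),\\
\lambda(f)(y^+)=\min(f(y),1),\qquad\lambda(f)(y^-)=f(y)-\min(f(y),1),
\end{gather*}
where $\varphi$ and $\lambda$ leave the coordinates in $V\setminus Y$ unchanged. These maps do not depend on $G$.

\begin{lemma}\label{section}
We have $\varphi(\hat O)=O$. For $n\in\ZZ_+$ and $f\in nO$, the function $\beta$ has a unique minimizer on $\varphi^{-1}(f)\cap n\hat O$, and this minimizer is integral if $f$ is. The maps $\varphi$ and $\lambda$ are mutually inverse bijections between the lattice points of $\hat O$ and those of $O$.
\end{lemma}
\begin{proof}
If $g\in\hat O$ and $f=\varphi(g)$, then
$$
\bar f(y)=\frac{J-1}{J}\,\bar g(y^-)+\frac1J\,\bar g(y^+)
$$
lies between $\bar g(y^-)$ and $\bar g(y^+)$. It follows that $f\in O$. Conversely, each $f\in O$ has the preimage in $\hat O$ given by $\bar g(y^\pm)=\bar f(y)$.

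For $f\in nO$, parametrize $\varphi^{-1}(f)\cap n\hat O$ by $b(y)=g(y^-)$. It is the nonempty polytope defined by
\begin{equation}\label{fiber}
\begin{aligned}
&\max(0,f(y)-n)\leq b(y)\leq (J-1)f(y)/J &&\mbox{for all } y\in Y,\\
&b(y)\geq (J-1)f(x)/s(x) &&\mbox{for arcs }(x,y),\ x\notin Y,\\
&b(y)\geq f(y)-f(z) &&\mbox{for arcs }(y,z),\ z\notin Y,\\
&0\leq b(y')-b(y)\leq f(y')-f(y) &&\mbox{for arcs }(y,y')\mbox{ in }Y.
\end{aligned}
\end{equation}
This set is compact and closed under coordinatewise minimum. It therefore has a least element $b^*$, which is the unique minimizer of $\beta$. Suppose $f$ is integral. Since $s(x)$ divides $J-1$ in the second line, all lower bounds on the $b(y)$ and all bounds on differences are integers. Hence $\lfloor b^*\rfloor$ also satisfies \eqref{fiber}, and so $b^*=\lfloor b^*\rfloor$.

Thus each lattice point $f$ of $O$ has an integral preimage $g\in\hat O$. Since $g(y^+)\in\{0,1\}$ and $0\leq g(y^-)\leq(J-1)g(y^+)$, necessarily $g=\lambda(f)$.
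\end{proof}

Let $\Sigma$ be the set of points of $\hat O$ which minimize $\beta$ in their fiber. By Lemma \ref{section}, $\varphi:\Sigma\to O$ is a bijection. Moreover $\Sigma$ is a union of faces of $\hat O$, namely of the preimages of the lower faces of the polytope $\{(\varphi(g),\beta(g)):g\in\hat O\}$. In particular a simplex in $\hat O$ lies in one of these faces as soon as its barycenter lies in $\Sigma$.

\begin{lemma}\label{flag}
Suppose $G$ is complete. Let $\Delta\subseteq\hat O$ be a simplex which lies weakly on one side of each wall for $\hat s$. If all vertices and edges of $\Delta$ lie in $\Sigma$, then $\Delta\subseteq\Sigma$.
\end{lemma}
\begin{proof}
For $S\subseteq Y$, let $S^\pm=\{y^\pm:y\in S\}$. Call a nonempty $S\subseteq Y$ \emph{movable} at $h\in\hat O$ if we stay in $\hat O$ when a small positive number is subtracted from all coordinates of $h$ in $S^-$ and added to all coordinates in $S^+$. This happens if and only if, for each $y\in S$,
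\begin{itemize}
\item[(A)] $\bar h(y^-)>0$, and $\bar h(y^-)>\bar h(z)$ for each arc $(z,y^-)$ with $z\notin S^-$, and
\item[(B)] $\bar h(y^+)<1$, and $\bar h(y^+)<\bar h(z)$ for each arc $(y^+,z)$ with $z\notin S^+$.
\end{itemize}
A point with a movable set is not in $\Sigma$. Conversely, if $h\notin\Sigma$, then the set $S$ of all $y$ at which $h(y^-)-b^*(y)$ is largest is movable. Indeed, each inequality in \eqref{fiber} that is endangered by decreasing $b$ on $S$ has more slack at $h$ than at $b^*$.

Suppose the barycenter $g$ of $\Delta$ is not in $\Sigma$, and let $S$ be an inclusion-minimal movable set at $g$. Since $G$ is complete, its arcs order $Y$ linearly, and $\bar g$ is weakly increasing along $Y^-$ and along $Y^+$. Split $S$ into a nonempty initial segment $S_1$ and a nonempty final segment $S_2$. If $\bar g$ increases strictly from the last element of $S_1^-$ to the first of $S_2^-$, then $S_2$ satisfies (A) and (B). If it increases strictly from the last element of $S_1^+$ to the first of $S_2^+$, then $S_1$ does. By minimality, $\bar g$ is therefore constant on $S^-$ and on $S^+$. An inequality of $\hat O$ which is tight at $g$ is tight on all of $\Delta$. So for each $h\in\Delta$, the function $\bar h$ takes a single value $\alpha_-(h)$ on $S^-$ and a single value $\alpha_+(h)$ on $S^+$.

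Let $Z_-$ and $Z_+$ be the sets of all $z$ that occur in (A) and (B), respectively. On $Z_-$ the weight $\hat s$ is $1$ or $J-1$, and on $Z_+$ it is $1$. Hence the elements of each of these sets are pairwise linked, and so their $\bar h$-values are ordered in the same way throughout $\Delta$. Consequently
\begin{align*}
\mu_-(h)&=\alpha_-(h)-\max\big(\{0\}\cup\{\bar h(z):z\in Z_-\}\big),\\
\mu_+(h)&=\min\big(\{1\}\cup\{\bar h(z):z\in Z_+\}\big)-\alpha_+(h)
\end{align*}
are nonnegative \emph{affine} functions on $\Delta$. The set $S$ is movable at $h\in\Delta$ exactly when both are positive. They are positive at $g$, so there are vertices $v$ and $v'$, possibly equal, with $\mu_-(v)>0$ and $\mu_+(v')>0$. Then $S$ is movable at $(v+v')/2$, contrary to the assumption that this point lies in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{univ}]
If $J=1$ and $G$ is complete, then $O(G,s)$ is a unimodular simplex, and Lemma \ref{complete} applies with $\omega=0$.

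Let $J\geq2$. Since $\max\hat s=J-1$, the function $\omega_{\hat s}$ exists by induction. Put $\omega=(\beta+\zeta\omega_{\hat s})\circ\lambda$ with $\zeta>0$ small. Let $G$ be complete, and let $\hat\TT$ be the triangulation of $\hat O$ induced by $\omega_{\hat s}$. By Lemma \ref{section}, the cells of the subdivision of $O$ induced by $\beta\circ\lambda$ are the images of the faces of $\hat O$ making up $\Sigma$. On each such face, $\varphi$ is an affine isomorphism onto its image and matches up the lattice points of the face with the points of the cell. Hence $\omega$ induces the triangulation
$$
\TT=\{\varphi(\Delta):\Delta\in\hat\TT,\ \Delta\subseteq\Sigma\}.
$$

Let $\varphi(\Delta)\in\TT$, and let $f$ be a lattice point of $n\varphi(\Delta)$. The preimage of $f$ in $n\Delta$ is the minimizer of Lemma \ref{section}, so it is integral. Since $\Delta$ is unimodular, this preimage is a sum of $n$ vertices of $\Delta$. Hence $f$ is a sum of $n$ vertices of $\varphi(\Delta)$. As this holds for all $n$, the simplex $\varphi(\Delta)$ is unimodular.

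Pairwise adjacent vertices of $\TT$ lift to pairwise adjacent vertices of $\hat\TT$. These span a simplex $\Delta\in\hat\TT$ whose vertices and edges lie in $\Sigma$. Since $\hat\TT$ respects the walls, Lemma \ref{flag} gives $\Delta\subseteq\Sigma$. Thus $\TT$ is flag, and Lemma \ref{complete} finishes the proof.
\end{proof}

\begin{remark}
For chains with $s_{i+1}-s_i\in\{0,1\}$, Theorem \ref{triang} is due to Br\"and\'en and Solus \cite[Corollary 3.5]{BS}. Caicedo, Juhnke and Poullot \cite{CJP} treat further chains, including some that are not covered here. The conjecture of Hibi, Olsen and Tsuchiya \cite{HOT} that $O(P,s)$ has a unimodular triangulation for every chain and every $s$ is not settled by our method, which needs the divisibility used in \eqref{fiber}.
\end{remark}

\section{Applications}\label{appl}
The identities of Section \ref{gener} are not tied to order polytopes. Following Lam and Postnikov \cite{LP}, a $p$-dimensional polytope $Q\subset\RR^p$ is \emph{alcoved} if it is defined by inequalities $u(x)-u(y)\leq b_{xy}$, where $x,y\in\{0,\ldots,p\}$, $u(0)=0$ and $b_{xy}\in\ZZ$. Such a polytope is triangulated by \emph{alcoves} $v+\Delta_\pi$, where $v\in\ZZ^p$, $\pi\in\sym_p$ and
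$$
\Delta_\pi=\{u\in\RR^p:0\leq u(\pi_1)\leq\cdots\leq u(\pi_p)\leq1\}.
$$
For $s:[p]\to\ZZ_+$, let $Q_s$ be the lattice polytope $\{f\in\RR^p:\bar f\in Q\}$.

\begin{theorem}\label{alcoved}
Let $Q$ be alcoved and $s:[p]\to\ZZ_+$ arbitrary. If the $h^*$-polynomial of $Q_s$ is palindromic, then it is $\gamma$-positive.
\end{theorem}
\begin{proof}
Take $c$ and $m$ from Lemma \ref{gor}, let $(f,n)\in\ZZ^{p+1}$, and put $N=n+m/2$. For each facet form $\ell$ of $Q_s$, the number $\ell(f+c/2,N)=\ell(f,n)+\frac12$ is nonzero, and it is positive if and only if $\ell(f,n)\geq0$. Hence for $N>0$ no point of $M$ lies on a facet hyperplane of $NQ$. Moreover $|M\cap NQ|$ equals $|nQ_s\cap\ZZ^p|$ if $n\geq0$, and is zero if $n<0$. Since $m\geq1$, Lemma \ref{perturb} gives
$$
\frac{t^{m/2}h^*(t)}{(1-t)^{p+1}}=2^{-p}\sum_{N}|\widetilde M\cap NQ|\,t^N ,
$$
where $N$ runs over the positive elements of $\ZZ+m/2$.

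By \eqref{generic}, no point of $\widetilde M$ lies on the boundary of a dilated alcove $Nv+N\Delta_\pi$, so the sum splits over the alcoves of $Q$. Translation by $-Nv$ takes $\widetilde M$ to the set defined in the same way from
$$
c_v(x)=c(x)-m\,v(x)s(x),
$$
and $c_v$ does not depend on $N$. Thus the alcove $v+\Delta_\pi$ contributes $2^{-p}F_\pi^0(t)$, computed with $c_v$ in place of $c$. By Corollary \ref{zero}, $h^*(t)$ is a nonnegative combination of terms $t^j(1+t)^{p+1-m-2j}$ with $2j\leq p+1-m$. As in Theorem \ref{main}, only $j\geq0$ can occur.
\end{proof}

\begin{remark}
The alcove triangulation is flag, regular and unimodular \cite{LP}. The case $s\equiv1$ therefore proves, for all alcoved polytopes, the conjecture that a Gorenstein polytope with such a triangulation has a $\gamma$-positive $h^*$-polynomial \cite[Conjecture 3.28]{FH}. Without flagness that statement is false \cite{Fer}.
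\end{remark}

We end with a family of polynomials that need not be palindromic.

\begin{theorem}\label{shifted}
Let $P$ be sign-ranked with rank function $\rho$, and let $k$ be an integer such that $s=\rho+k$ is positive. Then $A_{(P,s)}(t)$ is a sum of two $\gamma$-positive polynomials whose centers differ by $1/2$. In particular its coefficients form a unimodal sequence.
\end{theorem}
\begin{proof}
Take $c=2s-1$, $m=2$ and $a=1-1/k$. As in Corollary \ref{conj}, (G2) and (G3) hold. If $x$ is minimal, then $s(x)=k$, and in the notation of the proof of Theorem \ref{main} we have $k(u(x)-a)=f(x)+\frac12$. That proof, with the interval $(0,N)$ replaced by $(a,N)$, now gives
$$
\frac{tA_{(P,s)}(t)}{(1-t)^{p+1}}=2^{-p}\sum_{\pi\in\LL(P)}F^a_\pi(t).
$$
By Theorem \ref{maingen}, $A_{(P,s)}(t)$ is a sum over $\tau\in\LL(P,s)$ of $\gamma$-positive polynomials with centers $e(\tau)+(p+\val(\tau)-\pk(\tau))/2$. Recall that $w_{p+1}=0$. If $w_0>w_1$, then $\pk(\tau)=\val(\tau)$ and $e(\tau)=0$, so the center is $p/2$. If $w_0<w_1$, then $\pk(\tau)=\val(\tau)+1$, so the center is $(p-1)/2$ when $k\leq2$ and $(p+1)/2$ when $k\geq3$. Finally, a sum of two nonnegative, symmetric and unimodal sequences whose centers differ by $1/2$ is unimodal.
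\end{proof}

\end{document}
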